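# Kim's non-abelian reciprocity law without weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim attached to a smooth variety over a number field a sequence of reciprocity maps on adelic points, each defined on the kernel of the previous one, and proved that they all vanish on rational points. We give a short proof of this theorem, including the construction of the maps, with the same hypotheses and the same targets. The law and the description of the kernels follow from two cocycle computations and Poitou–Tate duality for finite modules. That the maps do not depend on choices follows from a fixed point argument, which replaces the theory of weights and the Serre–Jannsen injectivity theorem.

## 1. Earlier work and what is new

The theorem is due to Kim [K, Theorem 1.1]. His proof first shows that localization is injective on the non-abelian $H^1$ of the nilpotent quotients of the fundamental group. For this he uses that the graded pieces have negative weights, which rests on the Riemann hypothesis over finite fields. He also uses a theorem of Jannsen [J, Theorem 3], which goes back to Serre's work on the cohomology of $\ell$-adic Lie groups [S1]. He then builds the maps from the global, local and restricted-product exact sequences of non-abelian cohomology.

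Pridham [P] gave a second and much more general construction, by obstruction theory for mapping spaces of étale homotopy types. It needs no cohomological hypotheses and produces a tower of spaces over the adelic points. Kim's hypotheses are then used to make this a tower of subsets. Overkamp [O], taking Kim's construction as given, identified its limit with the descent set for finite nilpotent group schemes of odd order.

The present proof makes two simplifications.

1. **Weights are eliminated.** We deduce injectivity of localization from Kim's hypotheses alone (Proposition 3). Those hypotheses imply that Frobenius has no eigenvalue $1$. This property passes to irreducible subquotients, and in the irreducible case Weyl's complete reducibility theorem suffices. The earlier injectivity theorems known to me assume nonzero weights [S1, J] or many homotheties in the Galois image [Po, §2].

2. **Injectivity is removed from the construction.** We define the filtration directly and then check that Kim's formulas cut it out. This needs no injectivity, no cohomological hypothesis, no exact sequences of pointed sets and no homotopy theory. Injectivity is used only afterwards, to see that the formulas are single-valued.

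The formulas for the maps are Kim's. The description of the sets $X_n^{n+1}$ that we take as a definition is a result in [K, Proposition 2.4] and [O, §3]. The idea of combining Chebotarev's theorem with the Lie algebra of the Galois image is Serre's [S1]. Lemma 2 is a form of the classical Whitehead–Hochschild–Serre vanishing theorem, and we include its proof.

## 2. The theorem

### Notation

Let $F$ be a number field with absolute Galois group $G$. The letter $v$ denotes a finite place, with inertia and decomposition groups $I_v\subset G_v\subset G$. Let $X/F$ be a smooth geometrically connected variety with a point $b\in X(F)$.

For an odd prime $\ell$, let $U$ be the maximal pro-$\ell$ quotient of $\pi_1(X_{\bar F},b)$. It is topologically finitely generated and carries an action of $G$. Let $U=U^{[1]}\supset U^{[2]}\supset\cdots$ be its closed lower central series, and put
$$U_n=U/U^{[n+1]},\qquad T_n=U^{[n]}/U^{[n+1]}.$$
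Thus $U_0=1$, the subgroup $T_n$ is central in $U_n$, and $U_n/T_n=U_{n-1}$. We suppress $\ell$ from the notation. Kim's hypotheses are:

> **[Coh]** For all odd $\ell$, all $n\ge1$ and all $v$, the module $T_n$ is torsion-free and $T_n^{G_v}=0$.

The letter $S$ denotes a sufficiently large finite set of places, containing those above $\ell$ and $\infty$. Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$. Write $D(A)=\operatorname{Hom}_{\rm cts}(A,\mu_\infty)$, and write $\vee$ for the Pontryagin dual. The targets of the reciprocity maps are
$$\mathfrak G_n=\prod_{\ell\ \rm odd}H^1(G,D(T_n))^\vee,$$
$$\mathfrak G_n^{n+1}=\prod_{\ell\ \rm odd}\ \varinjlim_S\ \ker\Big(H^2(G_S,T_{n+1})\to\prod_{\text{all }v} H^2(G_v,T_{n+1})\Big).$$
Kim writes inverse limits over finite sets of odd primes in place of these products. The two agree because a nilpotent profinite group is the product of its Sylow subgroups.

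All cochains are continuous. A cochain on $G$ is called *global* if it factors through some $G_S$. A *cocycle* is a $1$-cochain $c$ with $c(gh)=c(g)\,g(c(h))$. For a $1$-cochain $c$ and an element $u$ of the coefficient group, put
$$c^u(g)=u^{-1}c(g)\,g(u),$$
and call $c$ and $c^u$ *equivalent*. We have $(c^u)^w=c^{uw}$. If $t$ is a cochain with central values and $e$ is a central element, then
$$(tc)^u=t\,c^u,\qquad (tc)^e=t^e c. \tag{1}$$

Let $x=(x_v)\in X(\mathbb A_F)$. An étale path $\gamma_v$ from $b$ to $x_v$ defines a cocycle $a_v$ on $G_v$ by $g\gamma_v=\gamma_v\,a_v(g)$. Let $a_{v,n}$ be its image in $U_n$. Another path gives an equivalent cocycle.

### Two standard facts

Besides the theorems of Chebotarev and Hermite and textbook facts on profinite groups and Lie theory, we use the following two results. Kim uses both, and the first is needed even to state the theorem.

**(R) Good reduction** [W, Theorem 2.1 and Proposition 2.3]. Fix $\ell$ and $x$. For almost all $v$, the group $I_v$ acts trivially on $U$ and on the torsor of pro-$\ell$ paths from $b$ to $x_v$.

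Hence the action on $U$ factors through some $G_S$, and $a_{v,n}$ is trivial on $I_v$ for almost all $v$. For such an $S$, a cocycle $c:G\to U_n$ that is trivial on $I_v$ for all $v\notin S$ factors through $G_S$. Indeed, $g\mapsto(c(g),g)\in U_n\rtimes G_S$ is a homomorphism killing these inertia groups. The same holds for any coefficient group on which $G$ acts through $G_S$.

**(PT) Poitou–Tate duality in degree one** [M, I, Theorem 4.10(b)]. Let $A$ be a finite $G$-module of odd order, and let $t_v\in H^1(G_v,A)$ be unramified for almost all $v$. Then $(t_v)$ comes from $H^1(G,A)$ if and only if
$$\sum_v\langle t_v,\alpha\rangle_v=0\quad\text{for all }\alpha\in H^1(G,D(A)).$$
Here $\langle\ ,\ \rangle_v$ is the local Tate pairing. The sum is finite, because unramified classes pair to zero at almost all $v$.

### The filtration and the maps

Let $m\le n$. A global cocycle $c:G\to U_n$ *matches $x$ at level $m$* if, for every $v$, the image of $c|_{G_v}$ in $U_m$ is equivalent to $a_{v,m}$. Define subsets of $X(\mathbb A_F)$ as follows.

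- $x\in X_n$ if, for each odd $\ell$, some global cocycle $G\to U_n$ matches $x$ at level $n-1$.
- $x\in X_n^{n+1}$ if, for each odd $\ell$, some global cocycle $G\to U_n$ matches $x$ at level $n$.

Clearly
$$X(\mathbb A_F)=X_1\supset X_1^2\supset X_2\supset X_2^3\supset\cdots.$$
The following recipes give the $\ell$-components of the reciprocity maps.

**Recipe for $\mathrm{rec}_n(x)$, where $x\in X_n$.** Choose a global cocycle $c:G\to U_n$ matching $x$ at level $n-1$. On each $G_v$, write
$$a_{v,n}=(t_v\,c)^{u_v} \tag{2}$$
with $u_v\in U_n$ and a cocycle $t_v:G_v\to T_n$. The value is the functional
$$\lambda(t):\alpha\longmapsto\sum_v\langle t_v,\alpha\rangle_v\qquad\text{on } H^1(G,D(T_n)).$$

**Recipe for $\mathrm{rec}_n^{n+1}(x)$, where $x\in X_n^{n+1}$.** Choose a global cocycle $c:G\to U_n$ matching $x$ at level $n$. Lift it to a global cochain $\tilde c:G\to U_{n+1}$. The value is the class of
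$$z(g,h)=\tilde c(g)\,g(\tilde c(h))\,\tilde c(gh)^{-1}\in T_{n+1}. \tag{3}$$

> **Theorem.**
>
> **(A)** For every $(X,b)$, the set $X(F)$ is contained in $\bigcap_n X_n$. Both recipes can be carried out, and their values lie in $\mathfrak G_n$ and $\mathfrak G_n^{n+1}$ respectively. A point of $X_n$, or of $X_n^{n+1}$, lies in the next set of the filtration if and only if the corresponding recipe gives $0$ for some choices.
>
> **(B)** Under [Coh], the values do not depend on the choices.
>
> Consequently, under [Coh], there are canonical maps $\mathrm{rec}_n:X_n\to\mathfrak G_n$ and $\mathrm{rec}_n^{n+1}:X_n^{n+1}\to\mathfrak G_n^{n+1}$ such that
> $$X_n^{n+1}=\mathrm{rec}_n^{-1}(0),\qquad X_{n+1}=(\mathrm{rec}_n^{n+1})^{-1}(0),\qquad X(F)\subset X(\mathbb A_F)_\infty:=\bigcap_nX_n.$$

These are Kim's maps and sets. He defines $\mathrm{rec}_n(x)$ by applying $\lambda$ to the difference between $([a_{v,n}])_v$ and a global class with the same image at level $n-1$. By (2), that difference is $([t_v])_v$. He defines $\mathrm{rec}_n^{n+1}(x)$ by applying the connecting map to the global class of $x$, and (3) is the formula for that map. Both filtrations start at $X(\mathbb A_F)$ and proceed by taking zero sets, so they agree by induction. The theorem therefore contains [K, Theorem 1.1].

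## 3. Proof of (A)

**Lemma 1.** *Let $T$ be a finitely generated $\mathbb Z_\ell$-module with a continuous action of $G_S$. Let $t_v:G_v\to T$ be cocycles, trivial on $I_v$ for $v\notin S$. Then $\lambda(t)=0$ if and only if there is a global cocycle $s:G\to T$ equivalent to $t_v$ on every $G_v$.*

*Proof.* Let $Z_k$ be the set of cocycles $G\to T/\ell^kT$ that are equivalent to $t_v\bmod\ell^k$ on every $G_v$. We have $H^1(G,D(T))=\varinjlim_k H^1(G,D(T/\ell^kT))$. So by (PT), $\lambda(t)=0$ if and only if every $Z_k$ is nonempty. This is certainly the case if $s$ exists.

Conversely, suppose that every $Z_k$ is nonempty. Its members vanish on $I_v$ for $v\notin S$, so they factor through $G_S$. Hence $Z_k$ is finite by Hermite's theorem, and there exists $s\in\varprojlim Z_k$. On each $G_v$, the cocycle $s-t_v$ is a coboundary modulo every $\ell^k$. Since $T$ is compact, it is a coboundary. ∎

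**Rational points.** For $x\in X(F)$, use one path from $b$ to $x$ over $\bar F$ at all places. It defines a cocycle $G\to U_n$ that restricts to $a_{v,n}$ for every $v$ and is global by (R). Hence $x\in X_n^{n+1}$ for all $n$.

**The recipe for $\mathrm{rec}_n$.** Let $u_v\in U_n$ lift an element that realizes the equivalence at level $n-1$. Then (2) defines a $T_n$-valued cochain $t_v$. It is a cocycle because $T_n$ is central and both $c$ and $t_vc$ are cocycles. For almost all $v$, the group $I_v$ acts trivially and both $c$ and $a_{v,n}$ are trivial on it, so $t_v$ is trivial on it too. Thus $\lambda(t)$ is defined.

If $x\in X_n^{n+1}$, we can choose $c$ and the $u_v$ so that all $t_v$ are trivial. Conversely, suppose that $\lambda(t)=0$, and take $s$ as in Lemma 1. By (1) and (2), the global cocycle $sc$ matches $x$ at level $n$. If this holds for every odd $\ell$, then $x\in X_n^{n+1}$.

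**The recipe for $\mathrm{rec}_n^{n+1}$.** The lift $\tilde c$ exists because a surjection of profinite groups has a continuous set-theoretic section [S2, I, §1.2]. Associativity shows that $z$ is a $2$-cocycle. Replacing $\tilde c$ by $\tilde c^{\,u}$ leaves $z$ unchanged. Multiplying $\tilde c$ by a $T_{n+1}$-valued cochain changes $z$ by the coboundary of that cochain.

So $[z]$ depends only on the equivalence class of $c$, and it vanishes exactly when $c$ lifts to a cocycle. This holds both for global cochains and for cochains on $G_v$.

On $G_v$, the cocycle $c$ is equivalent to $a_{v,n}$, which lifts to $a_{v,n+1}$. Hence $[z]$ is trivial at every $v$, and the value lies in $\mathfrak G_n^{n+1}$. Globally, $[z]=0$ means that $c$ lifts to a global cocycle $G\to U_{n+1}$. The existence of such a $c$ for every odd $\ell$ is the definition of $X_{n+1}$. This proves (A). ∎

## 4. Proof of (B)

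**Lemma 2.** *Let $\Gamma$ be a compact group of affine transformations of a finite-dimensional $\mathbb Q_\ell$-vector space $V$. Suppose that $\Gamma$ contains no nontrivial translation and that its linear action on $V$ is irreducible. Then $\Gamma$ fixes a point of $V$.*

*Proof.* Realize the affine space as the hyperplane $V\times\{1\}$ in $E=V\oplus\mathbb Q_\ell$. Then $\Gamma\subset GL(E)$ preserves $V$ and acts trivially on $E/V$. It suffices to find a $\Gamma$-stable line complementary to $V$, since such a line meets the hyperplane in a fixed point.

Being closed in $GL(E)$, the group $\Gamma$ is an $\ell$-adic Lie group [S3, Part II, Ch. V, §9]. Let $\mathfrak g\subset\operatorname{End}(E)$ be its Lie algebra. If $\mathfrak g=0$, then $\Gamma$ is finite and Maschke's theorem gives the line. So assume $\mathfrak g\neq0$.

We have $\mathfrak gE\subset V$. Moreover $\mathfrak g$ acts faithfully on $V$. Indeed, if $\xi\in\mathfrak g$ kills $V$, then for large $k$ the element $\exp(\ell^k\xi)=1+\ell^k\xi$ is a translation in $\Gamma$, so $\xi=0$.

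Let $\mathfrak a=\mathfrak g$ if $\mathfrak g$ is semisimple. Otherwise let $\mathfrak a$ be the last nonzero term of the derived series of the radical of $\mathfrak g$, which is abelian. In both cases $\mathfrak a$ is nonzero and normalized by $\Gamma$. Let $E_0\subset E$ be the space of vectors killed by all sufficiently long products of elements of $\mathfrak a$. It is $\Gamma$-stable, and we claim that it is the required line.

First, $E_0$ maps onto $E/V$. If $\mathfrak a$ is semisimple, this follows from Weyl's complete reducibility theorem [S3, Part I, Ch. VI]. If $\mathfrak a$ is abelian, it follows from the simultaneous Fitting decomposition $E=E_0\oplus\mathfrak a^NE$, valid for large $N$.

Second, the vectors of $V$ killed by $\mathfrak a$ form a $\Gamma$-stable subspace. It is proper by faithfulness, hence zero by irreducibility. It follows that $E_0\cap V=0$. ∎

**Proposition 3.** *Assume [Coh].*

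*(i) If $c,c':G_v\to U_n$ are cocycles, there is at most one $u\in U_n$ with $c^u=c'$.*

*(ii) Global cocycles $c,c':G\to U_n$ that are equivalent on $G_v$ for almost all $v$ are equivalent.*

*Proof.* In both cases the formula
$$g*u=c(g)\,g(u)\,c'(g)^{-1}$$
defines an action on the set $U_n$, whose fixed points are the solutions of $c^u=c'$. The action descends to every $G$-equivariant quotient group $Q$ of $U_n$. If $L\subset Q$ is a central $G$-stable subgroup, then
$$g*(eu)=g(e)\,(g*u)\qquad(e\in L,\ u\in Q). \tag{4}$$
So two fixed points of $g$ in the same coset of $L$ differ by an element of $L$ fixed by $g$. Since $T_m^{G_v}=0$ for all $m$, part (i) follows by induction on $n$.

For (ii), intersect each $T_m$, $m\le n$, with a composition series of the $G$-representation $T_m\otimes\mathbb Q_\ell$. As $T_m$ is torsion-free, this refines the tower $U_n\to\cdots\to U_0$ to a $G$-equivariant tower
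$$U_n=Q_r\to Q_{r-1}\to\cdots\to Q_0=1$$
in which each kernel $L_i=\ker(Q_i\to Q_{i-1})$ is central in $Q_i$ and is a lattice in an irreducible representation $V_i$.

Choose $S$ so that the action, $c$ and $c'$ factor through $G_S$, and so that $c$ and $c'$ are equivalent on $G_v$ for all $v\notin S$. Let $\Phi\subset G_S$ be the union of the Frobenius conjugacy classes at the places outside $S$. It is dense by Chebotarev's theorem.

Each $\phi\in\Phi$ has a fixed point in $U_n$, by the choice of $S$. By [Coh], $\phi$ has no eigenvalue $1$ on any $T_m\otimes\mathbb Q_\ell$, and hence none on any $V_i$. By (4) and induction on $i$, *each $\phi\in\Phi$ has exactly one fixed point in each $Q_i$.*

We now lift a $G_S$-fixed point up the tower, starting from $Q_0$. Suppose that $p\in Q_{i-1}$ is fixed by $G_S$. Identify the fibre of $Q_i$ over $p$ with $L_i$ by choosing a point in it. By (4), $G_S$ acts on this fibre by affine maps whose linear parts give the usual action on $L_i$.

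The fixed point of $\phi\in\Phi$ in $Q_i$ lies in this fibre, because $p$ is the only fixed point of $\phi$ in $Q_{i-1}$. Since $\Phi$ is dense and the fibre is compact, every element of $G_S$ has a fixed point in the fibre. So no element acts as a nontrivial translation.

By Lemma 2, the affine action of $G_S$ has a fixed point in $V_i$. This point must be the unique fixed point in $V_i$ of any $\phi\in\Phi$, so it lies in $L_i$. It is the required lift of $p$. At $i=r$ we obtain $u\in U_n$ with $c^u=c'$. ∎

**Proof of (B).** Changing the paths $\gamma_v$ changes only the elements $u_v$ in (2), so we may keep the paths fixed.

In the recipe for $\mathrm{rec}_n^{n+1}$, any two choices of $c$ are equivalent by Proposition 3(ii). We saw in §3 that $[z]$ depends only on the equivalence class of $c$.

In the recipe for $\mathrm{rec}_n$, consider two choices
$$a_{v,n}=(t_vc)^{u_v}=(t'_vc')^{u'_v}.$$
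By Proposition 3(ii), the images of $c$ and $c'$ in $U_{n-1}$ are equivalent. By (1), replacing $c'$ by $(c')^w$ and each $u'_v$ by $w^{-1}u'_v$ does not change $t'_v$. So we may assume that these images are equal. Then $c'=sc$ for a global cocycle $s:G\to T_n$.

Proposition 3(i), applied in $U_{n-1}$, now gives $u'_v=e_vu_v$ with $e_v\in T_n$. By (1), $t_v=(t'_vs)^{e_v}$. Thus $[t_v]-[t'_v]$ is the restriction of $[s]$ for every $v$, and Lemma 1 gives $\lambda(t)=\lambda(t')$. This completes the proof of the theorem. ∎

The proof uses no geometry beyond (R). It applies unchanged to any topologically finitely generated pro-$\ell$ group, $\ell$ odd, with an action of some $G_S$ satisfying [Coh]. Adelic points are then replaced by families of local cocycles, almost all unramified, and rational points by global cocycles.

## 5. Two complements

Kim's introduction makes two further assertions about the maps and their targets. They are not used above, and we check them for completeness.

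**Artin reciprocity.** Let $X=\mathbb G_m$ and $b=1$. Then $T_1=\mathbb Z_\ell(1)$, and $\mathfrak G_1$ is the prime-to-$2$ part of $G^{\rm ab}$. Take $c=1$ in (2), so that $[t_v]$ is the Kummer class of $x_v$. With the standard normalization, $\langle t_v,\chi\rangle_v$ is the value of the character $\chi$ on the local Artin symbol of $x_v$ [NSW, (7.2.13)]. Summing over $v$ shows that $\mathrm{rec}_1$ is the prime-to-$2$ part of the Artin map.

**The targets are profinite.** This is clear for $\mathfrak G_n$, which is dual to a discrete torsion group. For $\mathfrak G_n^{n+1}$, let $S\subset S'$ and let $A$ be a finite $\ell$-primary $G_S$-module. The cohomology of $G_S$ with coefficients in $A$ is the étale cohomology of the ring of $S$-integers [M, II, Proposition 2.9]. The localization sequence therefore gives an exact sequence of finite groups
$$H^2(G_S,A)\to H^2(G_{S'},A)\to\bigoplus_{v\in S'\setminus S}H^2(G_v,A).$$
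Passing to the inverse limit gives the same sequence for $T_{n+1}$. Hence the transition maps in the direct limit defining $\mathfrak G_n^{n+1}$ are surjective. Each $\ell$-component is therefore a subquotient of one $H^2(G_S,T_{n+1})$, and so is a finitely generated $\mathbb Z_\ell$-module.
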